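\documentclass[aps,pra,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfq}{{\bf q}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Stability Condition for Interacting Majorana Surface Zero Modes in Two-Dimensional Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-layer superfluid of spin polarized polar molecules has been predicted to carry a flat band of Majorana surface zero modes. That prediction takes the gap function as given. We treat the full interaction in unrestricted Hartree-Fock-Bogoliubov theory. Every density-density interaction projects to a constant on the flat band. This cancellation and gauge invariance give a necessary condition for stability, $T\geq T_*$, which holds at any coupling strength and in which the interaction does not appear explicitly. The condition is sharp: for a square array of chains with weak in-plane tunneling $t_\|$, we construct a self-consistent flat band and prove that it is linearly stable above $T=\sqrt2\,t_\|$ and unstable below, to leading order in $t_\|$. For continuous dipolar layers we bound $T_*$ from below in terms of the density and depth of the modes. At zero temperature, a stable time-reversal symmetric state has at most one surface zero mode, for any trap or disorder. Beyond mean-field theory, we show that the degeneracy in $L$ uniform layers is split by at least order $1/L$ per mode.
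\end{abstract}

\maketitle

\section{Introduction}

A Majorana fermion bound to the end of a Kitaev chain has zero energy \cite{Kitaev}. When many chains are placed side by side, time-reversal symmetry (TRS) forbids quadratic couplings between their end modes, which then form a flat surface band \cite{Wakatsuki}. Such a band tolerates potential disorder near the surface \cite{Ikegaya}. Quartic couplings are allowed, however, and they reduce the $\mathbb Z$ classification of class BDI to $\mathbb Z_8$ \cite{FK}.

Huang, Lin, Lee and Wang \cite{Huang} proposed to realize this band with polar molecules in a stack of two-dimensional layers. For a prescribed inter-layer gap function, they found Majorana surface zero modes (MSZMs) at all in-plane momenta with $|\mu^*-\bfk^2/2m^*|<2t_z^*$, where the stars denote Fermi-liquid parameters. They expected the band to survive the dipolar repulsion because the Hamiltonian has TRS, and they left the interaction between the modes open.

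Other work shows that TRS can break spontaneously at such a surface. Li, Wang and Wu \cite{Li} identified the coupling of Majorana modes to the superfluid phase as a mechanism. They confirmed it numerically for a two-dimensional lattice and anticipated it for dipolar gases; see also Refs.~\cite{WangHuangWu,Nakosai}. Related instabilities have been found in mean-field and Monte Carlo studies of nodal superconductors \cite{PotterLee,Timm,Hofmann}. For the ``phase crystal'' \cite{Hakansson}, Holmvall {\it et al.} \cite{Holmvall} derived the quasiclassical phase kernel with a uniform gap amplitude and estimated the transition temperature variationally. Recent self-consistent numerics find nonuniform states on cooling and a Majorana flat band at higher temperature \cite{Varada}. These studies concern particular models or approximations. We know of no bound valid for a general interaction with its exchange terms, and of no proof that a self-consistent Majorana flat band is ever stable.

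In this paper we supply both. The mechanism is that of Refs.~\cite{Li,Holmvall}. The new ingredient is an exact cancellation, which lets us polarize the flat band without changing the interaction energy. Our main result is the stability condition, Eq.~(\ref{condition}), together with a proof that it becomes sufficient as well as necessary in a solvable limit. It adds a temperature condition to the band-structure criterion of Ref.~\cite{Huang}.

The paper is arranged as follows. Section~\ref{system} introduces the model and the cancellation. Section~\ref{selfconsistent} presents the solvable case and the general condition, which Sec.~\ref{dipolar} applies to continuous dipolar layers. Section~\ref{ground} treats the ground state, first with disorder and then beyond mean-field theory. We comment on experiments in Sec.~\ref{experiment} and conclude in Sec.~\ref{conclusion}. Appendices~\ref{appA} and \ref{appB} contain the proofs for the solvable case.

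\section{System Hamiltonian}
\label{system}

\subsection{Full Hamiltonian and Hartree-Fock-Bogoliubov Theory}

Let $x=(\bfr,j)$ denote a point in layer $j$, with $\bfr$ on a square torus of area $\Omega$. With $\hbar=k_B=1$, the Hamiltonian is
\begin{align}
H&=\int_x\psi^\dagger h\psi+\frac12\int_{x,y}V(x,y)\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x),\label{H}\\
h&=-\frac{\nabla^2}{2m}+U(x)-\mu-t_z(S+S\tp).\nonumber
\end{align}
Here $S$ moves a particle from layer $j$ to $j+1$, and $U$ contains the trap and any disorder. The interaction $V$ is real and symmetric; the dipolar potential gives the model of Ref.~\cite{Huang}. We also allow the plane to be a lattice. Unless stated otherwise the stack is half-infinite, $j\geq1$, and only finite differences of extensive quantities are used.

Define the Majorana fields $a=\psi+\psi^\dagger$ and $b=-i(\psi-\psi^\dagger)$. A Gaussian state is specified by a real antisymmetric operator
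\begin{equation}
\Gamma=\begin{pmatrix}A&C\\-C\tp&B\end{pmatrix},\qquad\|\Gamma\|\leq1,
\end{equation}
where $A(x,y)=\frac i2\langle[a(x),a(y)]\rangle$, $B(x,y)=\frac i2\langle[b(x),b(y)]\rangle$ and $C(x,y)=i\langle a(x)b(y)\rangle$. The density matrix $\rho(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$ and the pair amplitude $\alpha(x,y)=\langle\psi(y)\psi(x)\rangle$ are
\begin{equation}
\rho=\tfrac12+\tfrac14(C+C\tp)+\tfrac i4(A+B),\qquad
\alpha=\tfrac14(C\tp-C)+\tfrac i4(A-B).
\label{rho}
\end{equation}
A state has TRS if $A=B=0$ for a suitable choice of the global phase. By Wick's theorem the pair density is $\rho(x,x)\rho(y,y)-|\rho(x,y)|^2+|\alpha(x,y)|^2$. Since $h$ is real and symmetric, the energy is
\begin{equation}
E[A,B,C]=E[0,0,C]-\frac18\int_{x,y}V(x,y)A(x,y)B(x,y).
\label{energy}
\end{equation}
There is no $A^2$ term, because the exchange and pairing contributions cancel.

Hartree-Fock-Bogoliubov (HFB) theory minimizes $F=E-T\mathcal S$ over all Gaussian states \cite{BLS}. Up to a constant, the entropy is $\mathcal S=-\frac12\Tr\varphi(i\Gamma)$ with $\varphi'={\rm artanh}$. A state with TRS is self-consistent when
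\begin{equation}
C=-D\,f(D\tp D),\qquad D=2\frac{\delta E}{\delta C},\qquad f(y)=\frac{\tanh(\sqrt y/2T)}{\sqrt y},
\label{sc}
\end{equation}
with $T=0$ understood as a limit. Its Bogoliubov-de Gennes (BdG) Hamiltonian is $\frac i2\int aDb$, so the quasiparticle energies are the singular values of $D$. An MSZM is a normalizable function $u$ with $D\tp u=0$. It also satisfies $C\tp u=0$.

We call a self-consistent state {\it stable} if no smooth curve $\Gamma_s$ of Gaussian states through it lowers $F$ at order $s^2$. Every local minimum is stable in this sense. For $T>0$, the coefficient of $s^2$ is a quadratic form of the tangent $\delta\Gamma$:
\begin{align}
Q(\delta\Gamma)&=\frac18\sum_{e,e'}w(e,e')\,|\delta\Gamma_{ee'}|^2+Q_V,\qquad
w(e,e')=\frac{e-e'}{\tanh(e/2T)-\tanh(e'/2T)},\label{Q}\\
Q_V&=\frac18\int_{x,y}V(x,y)\left[\delta C(x,x)\delta C(y,y)-\delta C(x,y)\delta C(y,x)-\delta A(x,y)\delta B(x,y)\right].\nonumber
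\end{align}
The first term is the second-order change of $-T\mathcal S$. Its sum, or spectral integral, runs over BdG energies of both signs, and $w(0,0)=2T$. Below, $\langle X,Y\rangle=\Tr X\tp Y$ and $\|X\|_2^2=\langle X,X\rangle$.

\subsection{Effective Hamiltonian of the Surface Modes}
\label{projection}

Take real orthonormal MSZMs $u_1,\dots,u_M$ of a state with TRS, and set $\gamma_m=\int u_ma$. These operators are uncorrelated with all other modes. Averaging $H$ over the other modes gives the first-order effective Hamiltonian $H_{\rm eff}$. At $T=0$ this is the projection of $H$ on the flat band.

To evaluate it, we Wick order $H$ with respect to the state. The average replaces each ordered monomial by the antisymmetrized product of its zero-mode components. The fields $\psi(x)$ and $\psi^\dagger(x)$ have the same component, $\frac12\sum_mu_m(x)\gamma_m$. The quartic term therefore contains a repeated factor and vanishes. The quadratic terms have real coefficients, whereas $\gamma_m\gamma_n$ is anti-Hermitian for $m\neq n$, so they vanish as in Ref.~\cite{Huang}. Hence
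\begin{equation}
H_{\rm eff}={\rm const}\qquad\mbox{for every }V\mbox{ and }U.
\label{Heff}
\end{equation}
Self-consistency was not used, so the four-Majorana vertex written down in Ref.~\cite{Huang} is zero at first order in the dipolar interaction. The underlying fact, that such modes carry no density, is familiar from $^3$He-B \cite{Chung}. They do carry current, and this decides their stability.

\section{Self-Consistent MSZMs}
\label{selfconsistent}

\subsection{Solution of a Special Case}
\label{special}

Consider first a half-filled array in which each layer is a periodic $\ell\times\ell$ square lattice, with $\ell\geq4$ even:
\begin{equation}
H=-t_z\sum_{\langle xy\rangle_z}(c_x^\dagger c_y+{\rm h.c.})-t_\|\sum_{\langle xy\rangle_\|}(c_x^\dagger c_y+{\rm h.c.})+\frac12\sum_{x\neq y}V_{xy}\left(n_x-\tfrac12\right)\left(n_y-\tfrac12\right).
\label{array}
\end{equation}
We take $V=V^{(1)}+V^{(2)}+W$. The attraction $V^{(1)}=-2t_z$ acts between vertical nearest neighbors. The repulsion $V^{(2)}=vt_z$ acts between vertical second neighbors, with fixed $0<v\leq\frac12$. The term $W$ is any further interaction with $\sum_y|W_{xy}|\leq t_\|$, for example an in-plane repulsion. This Hamiltonian conserves particle number, so the pairing must be generated self-consistently.

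At $t_\|=T=0$, Eq.~(\ref{sc}) is solved by $C=S$ and $D=-t_zS$. Each chain is then a Kitaev chain with its zero mode in the first layer. For nonzero $t_\|$ and $T$ we prove the following in Appendices~\ref{appA} and \ref{appB}.

{\it For every $\kappa>0$ there is $T_0>0$, independent of $\ell$ and $W$, with the following property. For $0<t_\|\leq T_0$ and $0\leq T\leq T_0$, the Hamiltonian (\ref{array}) has a self-consistent state with TRS and exactly $\ell^2$ MSZMs. All its other quasiparticle energies exceed $t_z/2$. This state is}
\begin{equation}
\mbox{\it stable if }\ T\geq(\sqrt2+\kappa)\,t_\|,\qquad\mbox{\it unstable if }\ T\leq(\sqrt2-\kappa)\,t_\|.
\label{threshold}
\end{equation}

Stability here covers all perturbations with $\|\delta\Gamma\|_2<\infty$, including density waves and modulations of the gap amplitude. The instability is produced by a checkerboard phase pattern near the surface. It is an instance of the general condition that we now derive.

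\subsection{General Condition for Stable MSZMs}
\label{general}

Let $\Gamma$ be any self-consistent state of Eq.~(\ref{H}) with TRS. We deform it in two steps. First we add $sR$, where $R=(A,B)$ has only diagonal blocks. Then we imprint a phase, $\psi(x)\to e^{is\theta(x)}\psi(x)$, with $\theta$ real and decaying into the bulk.

The second step changes neither the entropy nor the interaction energy. In the one-body energy it replaces $h$ by
\begin{equation}
e^{-is\theta}he^{is\theta}=h+isJ+\tfrac12s^2[\theta,J]+O(s^3),\qquad J=[h,\theta].
\end{equation}
The operator $J$ is real and antisymmetric, so it couples only to the imaginary part of $\rho$, which is $s(A+B)/4$. If $G_\theta$ denotes the tangent generated by the imprint, we obtain the identity
\begin{equation}
Q(G_\theta+R)=K(\theta)+\tfrac14\langle J,A+B\rangle+Q(R).
\label{ward}
\end{equation}
Here $K$ is the double commutator of the $f$-sum rule,
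\begin{equation}
K(\theta)=\tfrac12\Tr\rho\,[\theta,J]=\sum_j\int d\bfr\left[\rho(\bfr j,\bfr j)\frac{|\nabla\theta_j|^2}{2m}+t_z\,\rho(\bfr j,\bfr\,j{+}1)\,(\theta_{j+1}-\theta_j)^2\right].
\label{K}
\end{equation}
On a lattice the in-plane term has the same form as the vertical one.

Now let $P$ project on a finite set of MSZMs, and choose $B=0$ and $A=PAP$. Since $\Gamma$ vanishes on these modes, $\Gamma+sR$ is an allowed state for small $s$, even at $T=0$. By Eq.~(\ref{energy}) its energy equals that of $\Gamma$. The only cost is entropy, $Q(R)=\frac T4\|A\|_2^2$.

For $T>0$ we insert $A=-PJP/2T$ in Eq.~(\ref{ward}) and find $Q=K-\|PJP\|_2^2/16T$. At $T=0$ the right side of Eq.~(\ref{ward}) is linear in $A$, and it can be made negative unless $PJP=0$. In both cases {\it a stable state must satisfy}
\begin{equation}
\big\|P\,[h,\theta]\,P\big\|_2^2\leq16\,T\,K(\theta)\qquad\mbox{\it for every }\theta.
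\label{condition}
\end{equation}
We write this as $T\geq T_*$, where $T_*$ is the smallest number that can replace $T$ in Eq.~(\ref{condition}) for the given $P$ and $\rho$.

No expansion in the coupling or in gradients has been made. Exchange terms, the suppression of the gap at the surface, disorder and nodal quasiparticles are all included. They enter only through $P$ and $\rho$. For the array of Sec.~\ref{special}, Appendix~\ref{appB} gives $T_*\simeq\sqrt2\,t_\|$ near the transition. Equation~(\ref{threshold}) then shows that the constant 16 cannot be lowered.

In a finite stack the surface modes have small nonzero energies. The same proof applies for $T>0$ if $P$ projects on eigenvectors of $DD\tp$ with quasiparticle energy at most $\delta$. Then $w\leq2T\cosh^2(\delta/2T)$, and the right side of Eq.~(\ref{condition}) acquires the factor $\cosh^2(\delta/2T)$.

\section{MSZMs in Continuous Dipolar Layers}
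\label{dipolar}

We now apply Eq.~(\ref{condition}) to a flat band of the kind predicted in Ref.~\cite{Huang}. Suppose a self-consistent state has MSZMs $e^{i\bfk\cdot\bfr}u_\bfk(j)/\sqrt\Omega$ for all $|\bfk|<k_0$, where $u_\bfk$ is real, normalized and depends only on $|\bfk|$. Write $\epsilon_\bfk=\bfk^2/2m$, $\epsilon_0=k_0^2/2m$ and $n_0=k_0^2/4\pi$. By reducing $k_0$ we may assume $\epsilon_0\leq4t_z$.

Let $n$ be an upper bound on the areal density in each layer. Let $\xi\geq\max(1,\sqrt{t_z/\epsilon_0})$ bound the depth of the modes and their variation with momentum:
\begin{equation}
\sum_j(j-1)\,u_\bfk(j)^2\leq\xi,\qquad\|u_\bfk-u_{\bfk'}\|\leq\xi\,\frac{|\epsilon_\bfk-\epsilon_{\bfk'}|}{t_z}.
\label{xi}
\end{equation}
Exponential decay is not required, so power-law tails are allowed. We show that, for large $\Omega$, {\it the state is unstable whenever}
\begin{equation}
T<\frac1{600}\,\frac{n_0}{n}\,\frac{\epsilon_0}{\xi}.
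\label{continuum}
\end{equation}

Choose $\theta=g_j\cos(\bfq\cdot\bfr)$ with
\begin{equation}
g_j=(1-p)^{j-1},\qquad p=\frac1{10\xi},\qquad\frac{q^2}{2m}=t_zp^2.
\end{equation}
Using $|\rho(x,y)|\leq n$ and summing the geometric series in Eq.~(\ref{K}) gives
\begin{equation}
K(\theta)\leq\frac{\Omega\,n\,t_z\,p}{2-p}.
\label{Kbound}
\end{equation}

For $\bfk$ and $\bfk+\bfq$ both in the band, abbreviate $u=u_\bfk$, $u'=u_{\bfk+\bfq}$ and $\omega=\epsilon_{\bfk+\bfq}-\epsilon_\bfk$. With $h_z=-t_z(S+S\tp)$,
\begin{equation}
\|PJP\|_2^2=\frac12\sum_\bfk M_\bfk^2,\qquad M_\bfk=\omega\,\langle u',gu\rangle+\langle u',[h_z,g]u\rangle.
\end{equation}
Since $1-p(j-1)\leq g_j\leq1$, Eq.~(\ref{xi}) gives
\begin{equation}
\langle u',gu\rangle=\tfrac12\left[\langle u,gu\rangle+\langle u',gu'\rangle-\langle u'-u,g(u'-u)\rangle\right]\geq1-p\xi-\frac{\xi^2\omega^2}{2t_z^2}.
\end{equation}
The commutator $[h_z,g]$ is antisymmetric and has norm at most $2t_zp$. Therefore
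\begin{equation}
|\langle u',[h_z,g]u\rangle|=|\langle u'-u,[h_z,g]u\rangle|\leq2p\xi|\omega|.
\end{equation}
Also $\omega^2\leq q^2k_0^2/m^2\leq16t_z^2p^2$. Together these bounds give $|M_\bfk|\geq(1-0.3-0.08)|\omega|=0.62|\omega|$.

Because $q\leq k_0/10$, the sum includes all $\bfk$ with $|\bfk+\bfq/2|<0.95k_0$. Using $\omega=\bfq\cdot(\bfk+\bfq/2)/m$, we find as $\Omega\to\infty$
\begin{equation}
\frac{\|PJP\|_2^2}{\Omega}\geq\frac{(0.62)^2}2\,\frac{q^2}{m^2}\,\frac{(0.95k_0)^4}{16\pi}\geq0.156\,t_zp^2n_0\epsilon_0.
\end{equation}
With Eq.~(\ref{Kbound}) this yields $T_*\geq0.00185\,n_0\epsilon_0/n\xi$, which proves Eq.~(\ref{continuum}).

The constant has not been optimized. The bound does not decrease with $\Omega$, so the instability is not a finite-size effect. As an estimate, BCS surface modes with gap $\Delta$ have $\xi\sim t_z/\Delta$. For $n_0\sim n$ and $\epsilon_0\sim t_z$, the excluded range of temperature is then a fixed fraction of the gap.

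\section{Stability of MSZMs in the Ground State}
\label{ground}

\subsection{Stability with a trap or disorder}
\label{disorder}

Without translation invariance, the matrix elements in Eq.~(\ref{condition}) might vanish. A different deformation settles the question at $T=0$. Assume that the density is bounded and that $V$ is bounded, with $\sup_x\int_y|V(x,y)|<\infty$. Assume also that $V(x,y)\neq0$ for almost all $x\neq y$. The dipolar potential on the torus, cut off at short distance, has these properties. Then {\it for any $U$, a stable state with TRS at $T=0$ has at most one MSZM.}

Suppose that $u_1$ and $u_2$ are real orthonormal MSZMs, and set
\begin{equation}
A(x,y)=u_1(x)u_2(y)-u_2(x)u_1(y),\qquad Y(x,y)=V(x,y)A(x,y).
\end{equation}
For a real finite-rank operator $Z$ with smooth, compactly supported kernel, consider
\begin{equation}
\Gamma_s=e^{s\lambda\mathcal G}\left[\Gamma+s\,(A,0)\right]e^{-s\lambda\mathcal G},\qquad\mathcal G=\begin{pmatrix}0&Z\\-Z\tp&0\end{pmatrix}.
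\end{equation}
The energy is quadratic in $\Gamma$, so its change is exactly $\frac12\langle D,\delta C\rangle+Q_V(\delta\Gamma)$, where $\delta\Gamma=\Gamma_s-\Gamma$. At order $s^2$ the change is $c_1\lambda+c_2\lambda^2$, with no constant term by Eq.~(\ref{energy}). Stability for both signs of $\lambda$ requires $c_1=0$.

There are two contributions to $c_1$. The first comes from $\delta C=-s^2\lambda AZ$ and vanishes because $D\tp A=0$. The second comes from $\delta A=sA$ and $\delta B=s\lambda(C\tp Z-Z\tp C)$, and gives $c_1=-\frac14\langle CY,Z\rangle$. Since $Z$ is arbitrary, $CY=0$.

Thus $(A,Y)$ acts within the kernel of $\Gamma$, and $\Gamma+s(A,Y)$ is an allowed state for small $s$. By Eq.~(\ref{energy}) it lowers the energy by $s^2\|Y\|_2^2/8$. Stability forces $Y=0$, hence $A=0$, which is a contradiction.

This is a paired analogue of the theorem that repulsive unrestricted Hartree-Fock theory has no unfilled shells \cite{BLLS}, but here $V$ may have either sign. It follows that the symmetric flat-band state of Ref.~\cite{Huang} is never an HFB ground state. The result does not conflict with the $\mathbb Z_8$ classification, since fluctuations beyond HFB theory can restore TRS for a few modes.

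\subsection{Stability beyond mean-field theory}
\label{exact}

One bound holds for the exact Hamiltonian (\ref{H}). Take $L$ layers, $U=0$ and $N=nL\Omega$ molecules. Following Bloch's argument on persistent currents \cite{Bohm}, we boost each molecule by $q\in(2\pi/\sqrt\Omega)\mathbb Z$ along an axis of the torus. If a state has total momentum $\mathcal P$ along that axis, its energy $E$ changes by exactly $q\mathcal P/m+Nq^2/2m$. Choosing $q$ closest to $-\mathcal P/N$ gives
\begin{equation}
E-E_{\rm gs}\geq\frac{\mathcal P^2}{2mN}-\frac{\pi^2nL}{2m}.
\end{equation}

In the model of Ref.~\cite{Huang}, each ladder $(\bfk,-\bfk)$ has four zero-energy states, with momenta $0$, $0$ and $\pm\bfk$. A flat band covering $|\bfk|<k_0$ therefore contains a state with $\mathcal P=\sum_{k_x>0}k_x\simeq\Omega k_0^3/6\pi^2$. Any set of exact states carrying the momenta of this manifold must then include one with
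\begin{equation}
\frac{E-E_{\rm gs}}{n_0\Omega}\geq\frac4{9\pi^2}\,\frac{n_0}n\,\frac{\epsilon_0}L\qquad(\Omega\to\infty).
\label{bloch}
\end{equation}
This holds for any translation-invariant $V$. With a fixed nearest-neighbor gap function, the splitting in the interior of the band is exponentially small in $L$. That model thus misses the leading splitting. A similar $1/L$ scale is known from quasiclassical theories of films; see the discussion in Ref.~\cite{Holmvall}.

\section{Experimental Consequences}
\label{experiment}

Within HFB theory, a symmetric flat band should be sought at intermediate temperature, above $T_*$ and below the superfluid transition. Cooling further destroys it. The unstable deformation of Sec.~\ref{general} changes neither the density nor the pair density, so {\it in situ} images are insensitive to its onset. A splitting of the zero-energy peak in surface spectroscopy \cite{Li} is a more direct probe. The time-of-flight fringes of Ref.~\cite{Huang} were computed in a symmetric ground state, and they would have to be recomputed below $T_*$.

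\section{Conclusion}
\label{conclusion}

We have obtained a stability condition for interacting Majorana surface zero modes that holds for every density-density interaction. We have shown that it is sharp, by constructing a stable self-consistent flat band and locating its instability at $T\simeq\sqrt2\,t_\|$. For dipolar layers the band is protected at first order in the interaction, but it is unstable at low temperature.

Several questions remain. For continuous dipolar layers we have proved that $T\geq T_*$ is necessary, but not that it is sufficient. We have not determined the ordered state. Our notion of stability is local and does not exclude a first-order transition. Finally, apart from Eq.~(\ref{bloch}), our results concern Gaussian states. In particular, Eq.~(\ref{threshold}) is the threshold of the HFB functional, and it omits phase fluctuations, which are important in a real array of weakly coupled chains.

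\appendix

\section{Construction of the self-consistent flat band}
\label{appA}

Set $t_z=1$ and $\eta=t_\|+e^{-c/T}$, where $c>0$ is a small absolute constant. We take $T_0$ small, and all $O(\cdot)$ bounds are uniform in $\ell$ and $W$. Let $h_\|$ be the in-plane tunneling matrix, and let $P_0=1-SS\tp$ project on the first layer. The entrywise product is denoted by $\circ$. Schur's test gives $\|W\circ X\|\leq t_\|\|X\|$ and $\|V^{(1)}\circ X\|\leq4\|X\|$.

\subsection{Existence and number of zero modes}

We work in the Banach space of bounded real operators that connect only opposite sublattices. If $D$ lies in this space, so does $C=-Df(D\tp D)$. The Hartree term and the exchange term of $V^{(2)}$ then vanish, and Eq.~(\ref{sc}) becomes
\begin{equation}
D=-S-S\tp+h_\|-\tfrac12(V^{(1)}+W)\circ C\tp.
\label{fixed}
\end{equation}

Write $D=-S+X$ with $\|X\|\leq\frac1{10}$. On the disk $|y-1|\leq\frac12$ we have $f(y)=y^{-1/2}+O(e^{-c/T})$. Expanding by the analytic functional calculus around $S\tp S=1$ gives
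\begin{equation}
C=S+\mathcal LX+r(X),\qquad\mathcal LX=-\tfrac12(1+P_0)X+\tfrac12SX\tp S.
\end{equation}
The remainder is $O(\|X\|^2+e^{-c/T})$, and its derivative is $O(\|X\|+e^{-c/T})$.

Define $\mathcal NX=-\frac12V^{(1)}\circ(\mathcal LX)\tp$. Within a chain, $(\mathcal LX)_{j+1,j}=0$ for every $X$. Hence $\mathcal NX$ is $S$ times a diagonal matrix. Since $\mathcal L$ annihilates such operators, $\mathcal N^2=0$. Using $-\frac12V^{(1)}\circ S\tp=S\tp$, we can rewrite Eq.~(\ref{fixed}) as
\begin{equation}
X=(1+\mathcal N)\left[h_\|-\tfrac12W\circ C\tp-\tfrac12V^{(1)}\circ r(X)\tp\right].
\label{contraction}
\end{equation}
The right side maps a ball of radius $O(\eta)$ into itself, with Lipschitz constant $O(\eta)$. It therefore has a unique fixed point in that ball.

For this solution $D\tp D=1+O(\eta)$, so all nonzero quasiparticle energies are $1+O(\eta)$. The projector on the MSZMs is
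\begin{equation}
P=1-D(D\tp D)^{-1}D\tp=P_0+O(\eta).
\end{equation}
Projectors at distance less than one have equal rank, so there are exactly $\ell^2$ MSZMs.

\subsection{The form $K(\theta)$}

Let $X^0$ be the solution at the same $T$ with $h_\|=W=0$. It has no entries between different chains. Subtracting the two fixed-point equations gives
\begin{equation}
X-X^0=(1+\mathcal N)\left(h_\|-\tfrac12W\circ S\tp\right)+O(t_\|\eta).
\end{equation}
Both $W\circ S\tp$ and the range of $\mathcal N$ act within chains, and $\mathcal L$ preserves this property. The inter-chain entries of $C$ are therefore those of $\mathcal Lh_\|$, up to $O(t_\|\eta)$.

By Eq.~(\ref{rho}), $\rho=\frac14t_\|[1+\delta_{j1}+O(\eta)]$ on in-plane bonds, and $\rho=\frac14+O(\eta)$ on vertical bonds. Thus
\begin{equation}
K=[1+O(\eta)]K_0,\qquad K_0=\frac14\|\nabla_z\theta\|^2+\frac{t_\|^2}4\sum_j(1+\delta_{j1})\|\nabla_\|\theta_j\|^2,
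\label{K0}
\end{equation}
where $\nabla_z$ and $\nabla_\|$ are differences across bonds. Note that $\|J\|_2^2\leq8K_0$.

\section{Transition temperature of the special case}
\label{appB}

\subsection{Instability below the threshold}

We have $\|PJP-P_0JP_0\|_2=O(\eta)\sqrt K$ and $\|P_0JP_0\|_2^2=2t_\|^2\|\nabla_\|\theta_1\|^2$. The latter form and $K_0$ are both diagonal in the in-plane momentum $\bfq$. Put $\tau^2=t_\|^2(4-2\cos q_x-2\cos q_y)$, and consider a profile $g_j$ with $g_1=1$. Then $\|P_0JP_0\|_2^2=2\tau^2$.

The form $K_0$ is minimized by $g_j=z^{j-1}$, where $z+z^{-1}=2+\tau^2$ and $z<1$. The minimum is
\begin{equation}
K_0=\tfrac14(1-z+2\tau^2)=\tfrac14\tau\,[1+O(\tau)].
\end{equation}
Hence $\|P_0JP_0\|_2^2/16K_0$ has maximum $\frac\tau2[1+O(\tau)]$ at given $\bfq$. The largest $\tau$ is $\sqrt8\,t_\|$, at $\bfq=(\pi,\pi)$. It follows that
\begin{equation}
\sqrt{T_*}=\big(\sqrt2\,t_\|\big)^{1/2}+O(\eta).
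\label{Tstar}
\end{equation}
For $T\leq\sqrt2\,t_\|$ we have $\eta=O(t_\|)$, so Eq.~(\ref{condition}) proves the instability in Eq.~(\ref{threshold}).

From now on $(\sqrt2+\kappa)t_\|\leq T\leq T_0$. In this range $\eta^2/T\to0$ uniformly as $T_0\to0$.

\subsection{Decomposition of the second variation}

Split $\delta\Gamma$ with three orthogonal projectors. The projector $\Pi_0$ keeps matrix elements between two zero modes, $\Pi_2$ keeps those between nonzero energies of equal sign, and $\Pi_1$ keeps the rest. Equation~(\ref{Q}) gives
\begin{equation}
Q\geq\frac T4\|\Pi_0\delta\Gamma\|_2^2+\frac{1-O(\eta)}8\|\Pi_1\delta\Gamma\|_2^2+\frac\Lambda8\|\Pi_2\delta\Gamma\|_2^2+Q_V,
\label{Qlower}
\end{equation}
where $\Lambda=2T\cosh^2(1/4T)$ diverges as $T\to0$.

By TRS, the even perturbations $\delta C$ and the odd perturbations $(A,B)$ do not mix, either in $Q$ or under the $\Pi_i$. Each $\Pi_i$ is within $O(\eta)$ of its value $\Pi_i^0$ at $D=-S$. On the nonzero modes, $\Pi_2^0$ selects the part of $\delta\Gamma$ that commutes with the BdG matrix, and $\Pi_1^0$ the part that anticommutes with it. Multiplying out the blocks gives two rules:

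(i) An even perturbation lies in the range of $\Pi_1^0$ if and only if $S\tp\delta C$ is antisymmetric.

(ii) An odd perturbation is annihilated by $\Pi_1^0$ if and only if $P_0A(1-P_0)=0$ and $B=S\tp AS$.

\subsection{Perturbations even under time reversal}

Here $\Pi_0\delta\Gamma=0$ and $\|\delta\Gamma\|_2^2=2\|\delta C\|_2^2$. First take $\delta C$ as in (i), and omit $W$. On each chain put $\nu_j=\delta C_{jj}$ and $\zeta_j=\delta C_{j,j+2}$. Antisymmetry gives $\delta C_{j+1,j}=0$ and $\delta C_{j+2,j}=-\nu_{j+1}$. These entries contribute to $\|\delta C\|_2^2+4Q_V$ the amount
\begin{equation}
\sum_j\left[(\nu_j-\nu_{j+1})^2+v\,\nu_j\nu_{j+2}+\zeta_j^2+v\,\zeta_j\nu_{j+1}\right].
\label{even}
\end{equation}
All other entries contribute their squares. We use
\begin{equation}
\sum_j\nu_j\nu_{j+2}\geq\tfrac12\|\nu\|^2-2\sum_j(\nu_j-\nu_{j+1})^2,\qquad v\,\zeta_j\nu_{j+1}\geq-\tfrac12\zeta_j^2-\tfrac12v^2\nu_{j+1}^2.
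\end{equation}
For $0<v\leq\frac12$, the sum (\ref{even}) is then at least $\frac12v(1-v)\|\nu\|^2+\frac12\|\zeta\|^2$.

Thus $\frac14\|\delta C\|_2^2+Q_V\geq c_0\|\delta C\|_2^2$ on the range of $\Pi_1^0$, with $c_0>0$ depending only on $v$. The form $Q_V$ is uniformly bounded. Restoring $W$ and replacing $\Pi_1^0$ by $\Pi_1$ therefore changes $c_0$ by $O(\eta)$. The terms of $Q_V$ that involve $\Pi_2\delta\Gamma$ are absorbed by the large coefficient $\Lambda$ in Eq.~(\ref{Qlower}). Hence $Q>0$ for every nonzero even perturbation.

\subsection{Perturbations odd under time reversal}

The phase imprint $G_\theta$ has blocks
\begin{equation}
\delta A_{xy}=\theta_xC_{yx}-\theta_yC_{xy},\qquad\delta B_{xy}=\theta_xC_{xy}-\theta_yC_{yx}.
\end{equation}
At $C=S$ these give $\delta A_{12}=\theta_1$ and $\delta B_{j+1,j}=\theta_{j+1}$ on each chain. For $C=S+O(\eta)$, the map from square-summable $\theta$ to these entries remains invertible. Every odd perturbation can therefore be written as $G_\theta+R$, where $R=(A,B)$ obeys
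\begin{equation}
A_{12}=0,\qquad B_{j+1,j}=0\quad(j\geq1)
\label{gauge}
\end{equation}
on every chain. We now estimate the terms of Eq.~(\ref{ward}).

Write $R_i=\Pi_iR$ and $R'=R_1+R_2$. By Eq.~(\ref{gauge}), $V^{(1)}$ drops out of $Q_V(R)$. The part $R_0=(PAP,0)$ has no $B$ block, and its entries between different layers have norm $O(\eta)\|R_0\|_2$. Consequently
\begin{equation}
|Q_V(R)|\leq\left[\frac v{16}+O(\eta)\right]\|R'\|_2^2+O(\eta)\|R_0\|_2\|R'\|_2.
\end{equation}
Since $v\leq\frac12$, Eq.~(\ref{Qlower}) gives
\begin{equation}
Q(R)\geq\frac{T-O(\eta^2)}4\|R_0\|_2^2+\frac1{16}\|R_1\|_2^2+\frac\Lambda{16}\|R_2\|_2^2.
\label{QR}
\end{equation}

The cross term in Eq.~(\ref{ward}) is $\frac14\langle(J,J),R\rangle$. We may alter $(J,J)$ freely on the entries where $R$ vanishes by Eq.~(\ref{gauge}). Split $J=J_z+J_\|$ into vertical and in-plane parts, and replace $(J,J)$ by
\begin{equation}
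\mathcal J=\left(J_\|+(1-P_0)J_z(1-P_0),\ \ J_\|+S\tp J_zS\right).
\end{equation}
By (ii), $\mathcal J$ differs from an element of the kernel of $\Pi_1^0$ by $(0,J_\|-S\tp J_\|S)$. This difference has norm $O(t_\|)\|\nabla_z\theta\|$. Also $\Pi_0^0\mathcal J=(P_0JP_0,0)$ and $\|\mathcal J\|_2=O(\sqrt K)$. It follows that
\begin{equation}
\|\Pi_0\mathcal J\|_2\leq\left[4\sqrt{T_*}+O(\eta)\right]\sqrt K,\qquad\|\Pi_1\mathcal J\|_2=O(\eta)\sqrt K,\qquad\|\Pi_2\mathcal J\|_2=O(\sqrt K).
\end{equation}

We insert these bounds and Eq.~(\ref{QR}) in Eq.~(\ref{ward}), and complete the square in each $R_i$:
\begin{equation}
Q(G_\theta+R)\geq K(\theta)\left[1-\frac{\big(\sqrt{T_*}+O(\eta)\big)^2}{T-O(\eta^2)}-O(\eta^2)-O(\Lambda^{-1})\right].
\end{equation}
By Eq.~(\ref{Tstar}), the bracket equals $1-\sqrt2\,t_\|/T$ up to an error that vanishes uniformly as $T_0\to0$. For $T\geq(\sqrt2+\kappa)t_\|$ it is therefore positive once $T_0$ is small enough. Since $K\geq0$ by Eq.~(\ref{K0}), this completes the proof of Eq.~(\ref{threshold}).

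\end{document}
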